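\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathscr C}
\newcommand{\cZ}{\mathscr Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title{Global Weierstrass equations from Gauss's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G30, 11G05, 14H25}
\keywords{Hyperelliptic curve, Weierstrass equation, discriminant, lattice}

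\begin{abstract}
A theorem of Q.~Liu gives conditions under which a Weierstrass model of a
hyperelliptic curve over a Dedekind domain has a single integral equation
$y^2+Q(x)y=P(x)$. We give a short proof of the full theorem, in every
characteristic. The equation is found by dividing $y$, up to translation, as
far as integrality allows, and Gauss's lemma shows that it defines the model.
\end{abstract}
\maketitle

Let $C$ be a hyperelliptic curve of genus $g$ over the fraction field of a
Dedekind domain $R$. A Weierstrass model $f:\cC\to S=\Spec R$ of $C$ is a
normal double cover of a smooth model $\cZ$ of the projective line. At each
prime it has an equation
\begin{equation}\label{eq:W}
y^2+Q(x)y=P(x),
\end{equation}
but the class group of $R$ may prevent one equation from serving at all primes.
Liu showed how to control this obstruction by two elements of $\Pic(S)$, the
classes of the discriminant ideal and of the determinant of the Hodge bundle:
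\[
\delta=[\Delta_{\cC}],\qquad \lambda=[\det f_*\omega_{\cC/S}].
\]
We write $\Pic(S)$ additively. The purpose of this note is to simplify the proof
of his theorem.

\begin{theorem}[Liu \cite{L22}, Theorem 3.11]\label{main}
Each of the following hypotheses implies that $\cC$ is defined by an integral
Weierstrass equation.
\begin{enumerate}[{\rm (1)}]
\item $\delta=\lambda=0$, and either
  \begin{enumerate}[{\rm (a)}]
  \item $g$ is odd and $\cZ\simeq\PP^1_S$, or
  \item $g\equiv 2\pmod 4$.
  \end{enumerate}
\item $\delta=\lambda=0$, and $\Pic(S)$ has finite odd order.
\item $\delta=0$, and either
  \begin{enumerate}[{\rm (a)}]
  \item $\Pic(S)$ has finite order prime to $2(2g+1)$, or
  \item $g$ is even and every torsion element of $\Pic(S)$ has order prime to
  $2(2g+1)$.
  \end{enumerate}
\item $\lambda=0$, and $\Pic(S)$ has finite order prime to $2g$.
\end{enumerate}
\end{theorem}

Applied to a smooth model over a ring of integers, (3a) gives Sadek's conjecture
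on curves with everywhere good reduction (\cite{L22}, Corollary 3.12).
\medskip

The idea is easiest to see when $2$ is invertible and $\cZ=\PP^1_S$ with
coordinate $x$. Write $C$ as $y^2=P(x)$. The scalars $b$ such that
$b^2P\in R[x]$ form a fractional ideal. If $b$ generates it, then $(by)^2=b^2P$
is the required equation. In general $\cZ=\PP(E)$ for a lattice $E$ of linear
forms, and we use the ideal $\fb(E)$ of those $b$ for which some translate of
$by$ is integral. A basis of $E$ and a generator of $\fb(E)$ give an equation of
$\cC$ (Proposition~\ref{key}). This one statement is used twice. Over the local
rings of $R$, it computes $\delta$ and $\lambda$. Over $R$, once $E$ has been
multiplied by a suitable ideal, it gives the global equation.

The proof in \cite{L22} first studies the sections of $\cZ$ by means of the
Picard group of a projective bundle (\S1 there). It then uses local equations to
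determine the invertible sheaf attached to the double cover, and obtains a
criterion for a global equation (Lemma 3.1 and Proposition 3.4). Finally it
aligns the local equations by an approximation argument, and matches the
resulting ideals with the sheaves (Lemmas 3.7 and 3.9). Proposition~\ref{key}
takes the place of these steps. The existence of local equations is a special
case of it, and a change of section becomes multiplication of $E$ by an ideal.

The formulas for $\delta$ and $\lambda$ in \S\ref{classes}, and the closing
arithmetic, are Liu's (\cite{L22}, \S3). They have precedents for elliptic curves
in \cite{Sil} and for pointed hyperelliptic curves in \cite{Lock}. Normalizing an
equation by translating and dividing $y$ is also a known device over principal
ideal domains; see \cite{L96}, Lemme 2 and \cite{L23}, \S2. Our choice of lattice
according to the parity of $g$ is modelled on the presentations of the stack of
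hyperelliptic curves in \cite{AV}, and the Hodge class on that stack is computed
in \cite{GV}. From the literature we use only the standard facts recalled in
\S\ref{models} and the defining property of the dualizing sheaf.
\medskip

\noindent{\bf Settings.} Throughout, $R$ is a Dedekind domain with fraction field
$K$, and $S=\Spec R$. The curve $C$ is smooth, projective and geometrically
connected over $K$, of genus $g\ge1$, with a separable morphism $C\to\PP^1_K$ of
degree $2$ (the quotient by $-1$ for an elliptic curve). Primes and fractional
ideals are non-zero. The residue fields are arbitrary.

\section{Weierstrass models and lattices}\label{models}

\begin{definition}
A \emph{Weierstrass model} $\cC$ is the normalization in $K(C)$ of a smooth
projective model $\cZ$ of $\PP^1_K$ over $S$. A \emph{Weierstrass equation} is an
equation \eqref{eq:W} of an affine open subscheme of $C$, where $x$ is a
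coordinate on $\PP^1_K$ and $P,Q\in K[x]$ have degrees at most $2g+2$ and $g+1$
respectively. It is \emph{integral} if $P,Q\in R[x]$. It \emph{defines $\cC$} if,
in addition, $R[x,y]$ is normal and $\cZ$ is $\PP^1_S$ with coordinate $x$.
\end{definition}

The curve $C$ has a Weierstrass equation over $K$, and is the union of the two
affine curves with coordinates $(x,y)$ and $(1/x,y/x^{g+1})$ (\cite{LB},
Proposition 7.4.24). Homogenize $Q$ and $P$ to forms of degrees $g+1$ and $2g+2$,
and put $V=KX_0\oplus KX_1$. Then $C=\Proj B$, where
\[
B=K[X_0,X_1,Y]/(Y^2+QY-P)=K[V]\oplus K[V]\,Y,\qquad \deg Y=g+1,
\]
and $x=X_1/X_0$, $y=Y/X_0^{g+1}$. We write $\Tr$ and $\Nm$ for the trace and norm
of $B/K[V]$, and also for those of $K(C)/K(x)$. By separability, the form
$F=Q^2+4P$ is not zero.

We may replace $X_0,X_1$ by any basis of $V$. We may also replace $Y$ by
$Y'=bY+H$, where $b\in K^*$ and $H\in K[V]$ is a form of degree $g+1$. The new
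presentation of $B$ has the same shape, with $Q'=-\Tr Y'$ and $P'=-\Nm Y'$, and
\begin{equation}\label{eq:F}
(\Tr Y')^2-4\Nm Y'=b^2F .
\end{equation}

The \emph{discriminant} of \eqref{eq:W} is $\Delta=2^{-4(g+1)}\disc(F)$. It is a
polynomial over $\mathbb Z$ in the coefficients of $P$ and $Q$, and so makes
sense in every characteristic. As $\disc$ has degree $4g+2$ and weight
$(2g+2)(2g+1)$, the equation in $x'=ax$ and $y'=by+h(x)$ has discriminant
\begin{equation}\label{eq:disc}
\Delta'=\bigl(b^2a^{-(g+1)}\bigr)^{4g+2}\Delta
\end{equation}
(\cite{L96}, \S2). The \emph{discriminant ideal} $\Delta_\cC$ is generated at each
prime $\fp$ by the discriminant of any equation defining $\cC_{R_\fp}$.
\medskip

A \emph{lattice} is a finitely generated $R$-submodule $E$ of $V$ that spans $V$.
By Steinitz's theorem (\cite{Bou}, VII, \S4, no.~10), there are a basis $X_0,X_1$
of $V$ and a fractional ideal $\fa$ such that
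\begin{equation}\label{eq:St}
E=RX_0\oplus\fa X_1 .
\end{equation}
Since $\det E\simeq\fa$, the lattice is free if $[\det E]=0$. The subalgebra
$R[E]$ of $K[V]$ is a polynomial ring locally on $S$. So it is normal, and
$\PP(E)=\Proj R[E]$ is a smooth model of $\PP^1_K$. We call $E$ a \emph{lattice
of $\cC$} if this model is $\cZ$.

\begin{lemma}\label{lattice}
Every Weierstrass model $\cC$ has a lattice, which can be taken free if
$\cZ\simeq\PP^1_S$. If $E$ is a lattice of $\cC$, so is $\fm E$ for every
fractional ideal $\fm$.
\end{lemma}

\begin{proof}
A smooth projective family of curves of genus $0$ with a section is the
projective bundle of a locally free module of rank $2$ (\cite{LK}, \S3). A
rational point of $\PP^1_K$ extends to a section of $\cZ$, so $\cZ\simeq\PP(E)$
for such a module $E$. If $\cZ\simeq\PP^1_S$, take $E=R^2$. The resulting
isomorphism $\PP(E\otimes K)\simeq\PP(V)$ comes from a linear isomorphism, which
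makes $E$ a lattice of $\cC$. Finally, locally on $S$, a basis of $\fm E$ is a
scalar multiple of a basis of $E$, and gives the same coordinate.
\end{proof}

\section{The equation attached to a lattice}

\begin{definition}
For a lattice $E$, let $\fb(E)$ be the set of $b\in K$ such that $bY+H$ is
integral over $R[E]$ for some form $H\in K[V]$ of degree $g+1$.
\end{definition}

This set does not depend on a basis of $V$. It is an $R$-module, and its
formation commutes with localization of $R$, because the same is true of the
integral closure of $R[E]$ in $B$. As $R[E]$ is normal, an element of $B$ is
integral over $R[E]$ if and only if its trace and norm lie in $R[E]$.

\begin{lemma}\label{scale}
The module $\fb(E)$ is a fractional ideal, and $\fb(\fm E)=\fm^{g+1}\fb(E)$ for
every fractional ideal $\fm$.
\end{lemma}

\begin{proof}
Clearing denominators in $P$ and $Q$ shows that $\fb(E)\ne0$. Since $F\neq0$ and
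the graded pieces of $R[E]$ are finitely generated, the scalars $c$ with
$cF\in R[E]$ have a common denominator $r$. If $b\in\fb(E)$, then $b^2F\in R[E]$
by \eqref{eq:F}. Thus $(rb)^2\in R$, and $rb\in R$.

The equality can be checked locally, so let $\fm=mR$. Multiplication by $m^n$ in
degree $n$ is an automorphism of $B$. It takes $R[E]$ onto $R[mE]$, and $bY+H$ to
$m^{g+1}(bY+H)$.
\end{proof}

\begin{proposition}\label{key}
Let $E$ be a lattice of $\cC$. Suppose that $E$ has a basis $X_0',X_1'$ and that
$\fb(E)=bR$. Choose $H$ such that $Y'=bY+H$ is integral over $R[E]$. Then
\[
x'=X_1'/X_0',\qquad y'=Y'/(X_0')^{g+1}
\]
satisfy an integral Weierstrass equation defining $\cC$, and $\cC$ is the union
of $\Spec R[x',y']$ and $\Spec R[1/x',\,y'/(x')^{g+1}]$.
\end{proposition}

\begin{proof}
Take $X_0',X_1',Y'$ as the new $X_0,X_1,Y$. Then $P=-\Nm Y$ and $Q=-\Tr Y$ have
coefficients in $R$, and $\fb(E)=R$. It suffices to show that $R[x,y]$ is normal,
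since exchanging $X_0$ and $X_1$ gives the other chart. For this we may assume
that $R$ is a discrete valuation ring, with uniformizer $t$ and residue field
$k$. A bar will denote reduction modulo $t$.

Suppose that $R[x,y]$ is not normal. Since $K[x,y]$ is normal, some element
$(u+vy)/t$ is integral over $R[x]$, with $u,v\in R[x]$ not both divisible by $t$.
Its norm lies in $R[x]$, so
\[
\bar u^2-\bar Q\,\bar u\bar v-\bar P\,\bar v^2=0 .
\]
Hence $\bar v\ne0$, and $\bar u/\bar v$ is a root of $T^2-\bar QT-\bar P$. This
root is integral over $k[x]$, so it is a polynomial. Its degree is at most $g+1$,
for otherwise its square would have larger degree than the other two terms. Lift
it to $h\in R[x]$ of degree at most $g+1$, and put $z=(y+h)/t$. As $t$ divides
$u-vh$, the element
\[
vz=\frac{u+vy}{t}-\frac{u-vh}{t}
\]
is integral over $R[x]$. Therefore $v\Tr z$ and $v^2\Nm z$ lie in $R[x]$. Now
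$\Tr z,\Nm z\in K[x]$ and $v$ is primitive, so Gauss's lemma gives
$\Tr z,\Nm z\in R[x]$. After homogenizing, we find that
$\bigl(Y+X_0^{g+1}h(X_1/X_0)\bigr)/t$ has trace and norm in $R[E]$. Thus
$1/t\in\fb(E)=R$, a contradiction.
\end{proof}

\section{Ideal classes of a Weierstrass model}\label{classes}

For a lattice $E$ of $\cC$, put
\[
\alpha=[\det E],\qquad \beta=[\fb(E)].
\]
By Proposition~\ref{key}, the model has an integral Weierstrass equation as soon
as $\alpha=\beta=0$ for one of its lattices. By Lemmas~\ref{lattice} and
\ref{scale}, we may multiply $E$ by an ideal of any class $\mu$, with the effect
\begin{equation}\label{eq:twist}
(\alpha,\beta)\longmapsto\bigl(\alpha+2\mu,\ \beta+(g+1)\mu\bigr).
\end{equation}

\begin{lemma}\label{formulas}
For every lattice of $\cC$,
\[
\delta=(4g+2)\bigl(2\beta-(g+1)\alpha\bigr),\qquad
\lambda=\frac{g(g+1)}2\,\alpha-g\beta .
\]
\end{lemma}

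\begin{proof}
Choose $X_0,X_1$ as in \eqref{eq:St}, and write $\fb=\fb(E)$. Let $\fp$ be a
prime, and let $a,b$ generate $\fa R_\fp,\fb R_\fp$. Apply
Proposition~\ref{key} over $R_\fp$ to the basis $X_0,aX_1$. It shows that
$\cC_{R_\fp}$ is defined by an equation in
\[
x'=ax,\qquad y'=by+h(x),
\]
for some $h\in K[x]$ of degree at most $g+1$. By \eqref{eq:disc}, we get
$\Delta_\cC=(\fb^2\fa^{-(g+1)})^{4g+2}\Delta$. This is the first formula.

The \v Cech complex of the two charts of Proposition~\ref{key} presents
$H^1(\cC_{R_\fp},\cO)$ as the quotient of
$R_\fp[x',1/x']\oplus R_\fp[x',1/x']\,y'$ by the first summand and by the span of
the $y'/(x')^i$ with $i\le0$ or $i\ge g+1$. So it is free on the classes of
$y'/(x')^i$ for $1\le i\le g$. In the same way, the classes $e_i$ of $y/x^i$ form
a basis of $H^1(C,\cO_C)$. Laurent polynomials in $x$ are coboundaries, so the
class of $y'/(x')^i$ maps to $ba^{-i}e_i$. As this holds for every $\fp$, and
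cohomology commutes with localization,
\[
H^1(\cC,\cO_\cC)=\bigoplus_{i=1}^g\fb\,\fa^{-i}e_i .
\]
The $R$-dual of this module is $H^0(\cC,\omega_{\cC/S})$, by the defining
property of the dualizing sheaf (\cite{LB}, \S6.4.3). Taking determinants gives
the second formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first choose $E$ so that $\alpha$ and $\beta$ are multiples of a single class
$w$ (the Weierstrass class of \cite{L22}).

If $g$ is odd, each hypothesis implies that $\cZ\simeq\PP^1_S$ or that $\Pic(S)$
has finite odd order. We can arrange that $\alpha=0$, by Lemma~\ref{lattice} in
the first case and by \eqref{eq:twist} in the second. With $w=\beta$,
Lemma~\ref{formulas} reads
\[
\delta=4(2g+1)w,\qquad \lambda=-gw .
\]

If $g$ is even, \eqref{eq:twist} adds $\mu$ to $\beta-(g/2)\alpha$, so we can
arrange that $\beta=(g/2)\alpha$. With $w=-\alpha$, the lemma reads
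\[
\delta=2(2g+1)w,\qquad \lambda=-(g/2)w .
\]

In both cases it remains to show that $w=0$. Note that $\delta+8\lambda$ equals
$4w$ or $2w$, so that $4w=0$ under (1) and (2).

(1) The class $w$ is also killed by an odd integer, namely $g$ or $g/2$.

(2) The class $w$ is also killed by the order of $\Pic(S)$, which is odd.

(3) The order of $w$ divides $4(2g+1)$ and is prime to $2(2g+1)$.

(4) The order of $w$ divides $g$ and is prime to $g$.

Hence $w=0$. So $E$ is free and $\fb(E)$ is principal, and
Proposition~\ref{key} gives an integral Weierstrass equation defining $\cC$.
\end{proof}

\end{document}
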